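\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Leading terms of the $\slt$ invariant of positive links]{On the leading terms of the quantum $\slt$ invariant of positive links: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 AMS Subject Classification:} 57K16 (primary), 57K14.\\
{\em Key words and phrases:} positive link, Seifert graph, $\slt$ invariant, web, state sum.}

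\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harper and Kalfagianni that reads the three leading terms of the quantum $\slt$ polynomial of a positive link off a positive diagram. An elementary bound on the degree of a web and one cancellation of signs show that, in these three degrees, the state sum is a product over the edges of the reduced Seifert graph, corrected by $-1$ for each mixed pair of edges.
\end{abstract}

\maketitle

\section{Introduction}

We consider the top coefficients of the quantum $\slt$ polynomial $\lla L\rra\in\Z[q,q^{-1}]$ of an oriented link $L\subset S^3$. We compute the polynomial with Kuperberg's webs \cite{Kuperberg} and normalize it as Harper and Kalfagianni do in \cite{HK}.

Let $D$ be a \emph{positive} diagram of $L$, that is, one with no negative crossings. Its \emph{Seifert graph} $\G_W$ has a vertex for each of the $v$ Seifert circles and an edge for each of the $e$ crossings. Merging parallel edges gives the reduced graph $\G_W'$, which has $e'$ edges. We regard a \emph{reduced edge} as the set of crossings that were merged to form it, and we let $\mu$ count the reduced edges with at least two crossings.

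Two distinct reduced edges $A,B$ are \emph{mixed} if they share a Seifert circle along which four of their crossings occur in the cyclic order $A,B,A,B$. Equivalently, they share a circle and do not occupy two complementary arcs of it, which is the form of the definition in \cite{HK}. Let $\theta$ count the unordered mixed pairs. Finally, let $\chi(L)$ be the largest Euler characteristic of a Seifert surface of $L$, and write
\[
\lla L\rra=\gamma_1q^n+\gamma_2q^{n-2}+\gamma_3q^{n-4}+\textup{lower degree terms},\qquad \gamma_1\neq0 .
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Harper--Kalfagianni \cite[Theorem 1.1]{HK}}]\label{thm.main}
If $D$ is a connected positive diagram of $L$, then
\begin{enumerate}[(1)]
\item $n=2\chi(L)\le2$, with equality only if $L$ is the unknot,
\smallskip
\item $\gamma_1=1$ and $\gamma_2=v-e'\le1$,
\smallskip
\item $\gamma_3=\frac{(\gamma_2+1)\,\gamma_2}{2}+\mu-\theta$.
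\end{enumerate}
\end{thm}

Harper and Kalfagianni deduce that $\gamma_2$ detects fiberedness among non-split positive links, and that $\gamma_3$ obstructs braid positivity. Their formulae parallel those of Dasbach and Lin \cite{DL} and of Stoimenow \cite{Stoimenow} for the Jones polynomial, where the count $\theta$ first arose.

From \cite{HK} we keep the state sum, the sorting of states by the reduced edges they meet, and the removal of bubbles between parallel crossings. We do without the three laborious parts of that proof, and we use none of the results proved there.

\begin{enumerate}[(i)]
\item Degrees are controlled in \cite[Lemma 2.5]{HK} by comparing two states that differ at one crossing. This takes a long induction with many cases, because the web must be simplified relative to that crossing. The sequel \cite{HOSW} relies on the same comparison. We never make it. It is enough to bound the degree of a single web by its numbers of vertices and components, and then the induction may use any face (Lemma \ref{lem.degree}).
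\smallskip
\item The webs of mixed states are evaluated exactly in \cite[Lemmas 5.8--5.10]{HK}. We discard them after one square move, by the same bound.
\smallskip
\item The remaining states over a mixed pair are enumerated by binomial identities in \cite[Lemmas 5.4--5.7]{HK}. We group them so that their signs visibly cancel (Lemma \ref{lem.count}).
\end{enumerate}

All three coefficients then come from one product. Two of our ingredients have precedents. Estimates of the form of Lemma \ref{lem.degree} appear in Yuasa's work on colored $\slt$ polynomials \cite[Section 3]{Yuasa}; we claim no novelty for that lemma, and we include its proof. The product, in expanded form, is the formula of Harper, O'Connor, S\'anchez Mench\'en and Wu \cite[Theorem 1.2]{HOSW} for positive alternating diagrams whose reduced Seifert graph is a tree.

Section \ref{sec.states} sets up the state sum and proves the degree bound. Section \ref{sec.three} computes the three leading terms for every positive diagram, connected or not (Theorem \ref{thm.three}), and derives Theorem \ref{thm.main}.

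\section{The quantum $\slt$ invariant and its states}\label{sec.states}

\subsection{Webs and the invariant}
Throughout, we put
\[
t=q^{-2},\qquad d=1+t+t^2,\qquad [2]=q(1+t),\qquad [3]=q^2d .
\]
A \emph{web} is an oriented trivalent graph in $S^2$ all of whose vertices are sources or sinks. Circles without vertices are allowed, and they count as components. There are as many sources as sinks, so the number of vertices is even.

We use Kuperberg's evaluation $\lla\W\rra\in\Z[q,q^{-1}]$ of a web $\W$; see \cite{Kuperberg}, or \cite[Section 2]{Khovanov} for the present signs. It is multiplicative over components and obeys three rules.
\begin{itemize}
\item \emph{Circle.} A circle evaluates to $[3]$.
\item \emph{Bubble.} If $\W$ has a face with two sides, then $\lla\W\rra=[2]\lla\W'\rra$, where $\W'$ is obtained by deleting one of these sides.
\item \emph{Square.} If $\W$ has a face with four sides, then $\lla\W\rra=\lla\W_1\rra+\lla\W_2\rra$, where $\W_1$ and $\W_2$ are obtained by deleting one or the other pair of opposite sides.
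\end{itemize}
In the last two rules the resulting bivalent vertices are erased, and the new strands are oriented to agree with the rest of the web. By multiplicativity, we may apply the rules to a face of one component and ignore the other components. It is a standard consequence of Euler's formula that every component other than a circle has a bubble or a square \cite[Lemma B.1]{Ohtsuki}.

A crossing of a link diagram has two resolutions. The \emph{$O$-resolution} is the oriented smoothing. The \emph{$W$-resolution} is obtained from it by gluing the two parallel arcs along a short segment and reversing the orientation of that segment, which creates one sink and one source. The link invariant $\lla L\rra$ is computed by replacing each crossing of sign $\pm$ with
\[
q^{\mp2}\,(\text{$O$-resolution})-q^{\mp3}\,(\text{$W$-resolution})
\]
and evaluating the resulting webs.

\subsection{The state sum of a positive diagram}
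Fix a positive diagram $D$ of $L$. A \emph{state} is a set $s$ of crossings. Its web $\W(s)$ has the $W$-resolution at the crossings in $s$ and the $O$-resolution elsewhere. It appears with coefficient $(-1)^{|s|}q^{-2e-|s|}$, so
\begin{equation}\label{eq.sum}
\lla L\rra=q^{2(v-e)}\sum_s(-1)^{|s|}y(s),\qquad\text{where}\quad y(s)=q^{-2v-|s|}\lla\W(s)\rra .
\end{equation}
We call $y(s)$ the \emph{weight} of $s$.

The web $\W(s)$ is the union of the Seifert circles, glued along one segment for each crossing in $s$. Hence it has $2|s|$ vertices and $c(s)$ components, where $c(s)$ is the number of components of the spanning subgraph of $\G_W$ with edge set $s$.

Recall also that $\G_W$ is bipartite. Indeed, shade the regions between the Seifert circles alternately. Each crossing then joins a circle with the shading on its left to a circle with the shading on its right.

\subsection{Bounding the degrees of weights}

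\begin{lem}\label{lem.degree}
If a web $\W$ has $2k$ vertices and $c$ components, then $\lla\W\rra\in q^{k+2c}\,\Z[t]$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=0$, then $\lla\W\rra=q^{2c}d^c$. Otherwise some component has a bubble or a square. A bubble move lowers $k$ by one, preserves $c$, and contributes the factor $q(1+t)$, so the claim follows. In each term of a square move, $k$ drops by two. Moreover $c$ grows by at most one, because the first of the two deleted sides lies on a cycle. So both terms lie in $q^{(k-2)+2(c+1)}\Z[t]=q^{k+2c}\Z[t]$.
\end{proof}

Applied to $\W(s)$, the lemma gives
\begin{equation}\label{eq.bound}
y(s)\in t^{\,v-c(s)}\,\Z[t].
\end{equation}

\section{The three leading terms of the $\slt$ invariant}\label{sec.three}

From now on we compute in $\Z[[t]]$, where $d$ is invertible, and $\equiv$ denotes congruence modulo $t^3$. The result of this section is equivalent to \cite[Theorem 5.1]{HK}.

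\begin{thm}\label{thm.three}
For any positive diagram of a link $L$, the expression $q^{-2(v-e)}\lla L\rra$ is a polynomial in $t$, and
\[
q^{-2(v-e)}\lla L\rra\equiv(1-t)^{-(v-e')}+(\mu-\theta)\,t^2 .
\]
\end{thm}

We first check that this gives the theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{thm.main}]
For every integer $g$ we have $(1-t)^{-g}\equiv1+gt+\frac{(g+1)g}{2}t^2$. So Theorem \ref{thm.three} gives $n=2(v-e)$ and the stated values of $\gamma_1,\gamma_2,\gamma_3$. Since $\G_W'$ is connected, $v-e'\le1$.

Seifert's algorithm applied to $D$ gives a connected surface $S$ with $\chi(S)=v-e$. For a connected positive diagram it is classical that $\chi(S)=\chi(L)$ \cite[Corollary 4.1]{Cromwell}. Thus $n=2\chi(L)$. Finally $\chi(S)\le1$, and equality forces $S$ to be a disc and $L$ to be the unknot.
\end{proof}

\subsection{The weight of a state}
Let $r(s)$ be the number of reduced edges that a state $s$ meets, and put
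\[
\hat y(s)=d^{\,v}\,(t/d)^{r(s)}\,(1+t)^{|s|}.
\]
We show that $y(s)\equiv\hat y(s)$, apart from the following states.

\begin{defn}
A state $s$ is \emph{mixed} if it meets exactly two reduced edges $A,B$, and four crossings of $s$ occur in the cyclic order $A,B,A,B$ along a common Seifert circle.
\end{defn}

\begin{lem}\label{lem.weight}
If $s$ is not mixed, then $y(s)\equiv\hat y(s)$. If $s$ is mixed, then $y(s)\equiv0$.
\end{lem}

\begin{proof}
Write $r=r(s)$. The graph $\G_W'$ is simple and bipartite, so any three of its edges form a forest. If $r\ge3$, it follows that $c(s)\le v-3$, and $y(s)\equiv0\equiv\hat y(s)$ by \eqref{eq.bound}.

Suppose $r\le2$. Each reduced edge $A$ met by $s$ then has an end, a Seifert circle $C_A$, which carries no crossing of $s\setminus A$. Call its other end $C_A'$. The crossings of $s\cap A$ cut the annulus between $C_A$ and $C_A'$ into discs. Suppose that two of them, $x\ne x'$, are joined by an arc of $C_A'$ which carries no other crossing of $s$. The disc along this arc is a bubble, and removing it gives
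\[
y(s)=(1+t)\,y(s\setminus\{x'\}).
\]
The same equation holds for $\hat y$. Since $x$ and $x'$ are neighbors, $s\setminus\{x'\}$ is mixed exactly when $s$ is. So we may assume that there is no such pair $x,x'$. Two cases remain.

\smallskip
\noindent\textbf{Case (A).} The state has at most one crossing in each reduced edge, so it is not mixed. Each of the $r$ circles $C_A$ bounds a bubble, and removing these bubbles leaves $v-r$ circles. Thus $\lla\W(s)\rra=[2]^r[3]^{v-r}$, which says that $y(s)=\hat y(s)$.

\smallskip
\noindent\textbf{Case (B).} The state has $m\ge2$ crossings in a reduced edge $A$. By our assumption they alternate along $C_A'$ with the crossings of $s$ in a second reduced edge $B$. So $s$ is mixed, $C_B'=C_A'$, and $|s|=2m$. Apart from $v-3$ circles, $\W(s)$ is a circular ladder. Its rails are $C_A$ and $C_B$, its rungs are the $2m$ arcs of $C_A'$ between consecutive crossings, and the faces between consecutive rungs are squares.

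Apply the square rule to one of these faces. One term loses two of the $2m\ge4$ rungs, and the other loses one edge from each rail. In both terms the ladder stays connected. So both webs have $2(|s|-2)$ vertices and $v-2$ components, and Lemma \ref{lem.degree} gives $\lla\W(s)\rra\in q^{|s|+2v-6}\,\Z[t]$. That is, $y(s)\equiv0$.
\end{proof}

\subsection{The signed count of mixed states}

\begin{lem}\label{lem.count}
The sum of $(-1)^{|s|}$ over all mixed states $s$ equals $\theta$.
\end{lem}

\begin{proof}
Each mixed state lies in $A\cup B$ for a unique mixed pair $\{A,B\}$. Fix such a pair, with common oriented circle $C$. The signs of all the states $s\subseteq A\cup B$ that meet both $A$ and $B$ add up to $(-1)(-1)=1$. So it suffices to show that the signs of those which are not mixed add up to zero.

Read along $C$, such a state consists of one run of crossings from $A$ and one run from $B$. Let $a$ and $b$ be the first crossings of the two runs. The states with given $a$ and $b$ are exactly the sets $\{a,b\}\cup u$, where $u$ is any subset of
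\[
F=\bigl(A\cap(a,b)\bigr)\cup\bigl(B\cap(b,a)\bigr)
\]
and $(a,b)$ denotes the open arc of $C$ from $a$ to $b$. If $F$ were empty, then $A$ and $B$ would lie in the complementary arcs $(b,a]$ and $(a,b]$, and would not be mixed. So $F$ is nonempty, and $\sum_{u\subseteq F}(-1)^{|u|}=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm.three}}

\begin{proof}
By \eqref{eq.sum} and \eqref{eq.bound}, $q^{-2(v-e)}\lla L\rra$ lies in $\Z[t]$. A mixed state has $\hat y(s)\equiv t^2$, so Lemmas \ref{lem.weight} and \ref{lem.count} give
\[
q^{-2(v-e)}\lla L\rra\equiv\sum_s(-1)^{|s|}\hat y(s)-\theta t^2,
\]
where the sum is over all states. A state is an independent choice of a subset $u$ of each reduced edge $A$, and $\sum_{u\subseteq A}(-1-t)^{|u|}=(-t)^{|A|}$. Therefore the sum factors:
\[
\sum_s(-1)^{|s|}\hat y(s)
=d^{\,v}\prod_A\Bigl(1+\frac td\bigl((-t)^{|A|}-1\bigr)\Bigr)
=d^{\,v-e'}\prod_A\bigl(1+t^2-(-t)^{|A|+1}\bigr).
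\]
A factor of the last product equals $1$ if $|A|=1$, and is congruent to $1+t^2$ otherwise. So the product is congruent to $1+\mu t^2$. Since $d\equiv(1-t)^{-1}$, the theorem follows.
\end{proof}

\subsection{Concluding remarks}

\begin{example}
The positive trefoil is the closure of both $\sigma_1^3$ and $(\sigma_1\sigma_2)^2$. For these two diagrams, $(v,e,e',\mu,\theta)$ is $(2,3,1,1,0)$ and $(3,4,2,2,1)$ respectively. In both cases Theorem \ref{thm.three} gives the leading terms $q^{-2}+q^{-4}+2q^{-6}$.
\end{example}

\begin{rem}
The same three coefficients occur for $\mathfrak{sl}_N$ whenever $N\ge3$. Let $P_L(a,z)$ be the HOMFLY polynomial, with $a^{-1}P_{L_+}-aP_{L_-}=zP_{L_0}$ and value $1$ on the unknot. For a positive diagram, Morton's inequalities \cite{Morton} say that the exponents of $a$ in $P_L$ are at least $e-v+1$ and those of $z$ are at most $e-v+1$. All these exponents have the parity of $e-v+1$. Hence $P_L=(az)^{e-v+1}H(a^2,z^{-2})$ for an integer polynomial $H$, and the $\mathfrak{sl}_N$ invariant is
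\[
\frac{q^N-q^{-N}}{q-q^{-1}}\,P_L(q^{-N},q-q^{-1})
=q^{(N-1)(v-e)}\,(1-t^N)(1-t)^{e-v}\,H\Bigl(t^N,\frac{t}{(1-t)^2}\Bigr).
\]
After the power of $q$ is removed, the right side modulo $t^3$ does not depend on $N\ge3$.
\end{rem}

\end{document}
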